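\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\D}{\Delta}
\newcommand{\FP}{\mathop{\rm FP}}

\title{Anomalous dimensions of spinning operators\\ at multicritical points beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain, through order $\epsilon^2$, the dilatation operator of the leading-twist operators with any number of fields and any spin, at every multicritical fixed point $\phi^{2n}$. It applies to degenerate operators. It also gives the leading anomalous dimensions of the operators which have none at order $\epsilon$, among them the three-field spinning operators of the tricritical Ising model.

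For the weakly broken higher-spin currents we go one step further and find the anomalous dimensions through order $\epsilon^3$, in closed form for every $n$ and every spin. For $n\ge3$ both results are one order beyond those available so far. They reproduce the known scalar data, including the six-loop dimension of $\phi^2$ in $3-\epsilon$ dimensions, and they satisfy the constraints of multiplet recombination for all spins.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A scalar field with potential $\phi^{2n}$ has a weakly coupled fixed point in $d=\frac{2n}{n-1}-\epsilon$ dimensions. The case $n=2$ is the Wilson-Fisher point \cite{WK}, $n=3$ is the tricritical Ising model, and larger $n$ give the higher multicritical points. Throughout the paper we write
\begin{equation}
q=n-1\,,\qquad \nu=\frac d2-1=\frac1q-\frac\epsilon2\,,\qquad C=\binom{2n}{n}\,.
\end{equation}
The simplest spinning operators of these theories are the leading-twist ones, made of $N$ fields and $\ell$ symmetric traceless derivatives. Their scaling dimensions are
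\begin{equation}
\D_{N,\ell}=N\nu+\ell+\gamma_{N,\ell}\,,\qquad
\gamma_{N,\ell}=\gamma^{(1)}_{N,\ell}\,\epsilon+\gamma^{(2)}_{N,\ell}\,\epsilon^2+\dots
\end{equation}
For $N=2$ they are the weakly broken higher-spin currents $\cJ_\ell$, and we put $\gamma_\ell\equiv\gamma_{2,\ell}$.

Gliozzi \cite{G} studied these operators by the method of multiplet recombination \cite{RT,GGPW}; his $p$ is our $N-1$. He obtained $\gamma^{(1)}_{N,\ell}$ for the non-degenerate operators, and $\gamma^{(2)}_\ell$ for the currents at any $n$. The leading dimensions of broken currents also follow from the non-conservation equation \cite{Sk,GK} and from large spin perturbation theory \cite{Hth}, and they have been extended to higher-derivative theories \cite{GL}.

For $n=2$ much more is known. The mixing problem has been treated at order $\epsilon$ \cite{KW,DM,Liendo} and at order $\epsilon^2$ \cite{Kehrein}. The currents have been computed to four loops \cite{DGM}, and there are multiloop results for many low-lying operators \cite{EFT}.

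For $n\ge3$ the higher-order calculations concern scalar operators. The dimensions of $\phi^N$ are known to order $\epsilon^2$ \cite{OO} (see also \cite{Gracey}), and for $n=3$ those of the first few powers are known to order $\epsilon^3$, that is to six loops \cite{Hager,JO}. The spinning spectrum of the tricritical model was surveyed by Henriksson \cite{H}, who solved the mixing problem at order $\epsilon$. In that survey the currents are given to order $\epsilon^2$ and the other spinning operators to order $\epsilon$. The three-field operators, whose anomalous dimensions start at order $\epsilon^2$, are listed as not yet computed. We know of no later work that goes beyond these orders.

Here we add one order to the whole class, for every $n$. Our first result is that the $\gamma_{N,\ell}$ are the eigenvalues of
\begin{equation}
\HH=u\sum_{|S|=n}P_S+\frac{u^2}{2C}\Big(N+2\sum_{|S|=2n-1}P_S\Big)
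+u^2\sum_{\{A,B\}}K_{AB}+O(\epsilon^3)\,,
\label{eq:main}
\end{equation}
acting on the symmetric, translation invariant, homogeneous polynomials of degree $\ell$ in $N$ variables. Here $S$, $A$ and $B$ are subsets of the variables. The last sum runs over unordered pairs of disjoint non-empty subsets with $|A|+|B|<2n$. The projectors $P_S$, the kernels $K_{AB}$ and the coupling $u=O(\epsilon)$ are given in (\ref{eq:P}), (\ref{eq:K}) and (\ref{eq:ustar}).

Eq.~(\ref{eq:main}) holds for all operators with $N\le2n$, and for all operators with $\gamma^{(1)}=0$ at any $N$. For the remaining ones it holds unless $\gamma^{(1)}$ coincides with that of an operator with fewer fields and the same spin and classical dimension. The operators with $\gamma^{(1)}=0$ include all the spinning ones with $N\le n$, and almost all those with fixed $N$ and large spin. For them (\ref{eq:main}) is the leading term.

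Our second result is the next order for the currents. For $n\ge3$ and every even $\ell\ge0$,
\begin{align}
\gamma_\ell={}&2\gamma_\phi\left\{1-\frac{(\nu+1)(\nu+2)}{(\ell+\nu)(\ell+\nu-1)}
\left[1+\frac{n(n-1)}{2n-1}\,\epsilon\,\big(\psi(\ell+\nu)-\psi(2+\nu)\big)\right]\right\}\nonumber\\
&-\delta_{\ell,0}\,\frac{n^2\,\Gamma(\nu)^3\,\Gamma(1-\nu)}{C^3\,\nu(1-\nu)\,\Gamma(2\nu)}\,\epsilon^3+O(\epsilon^4)\,,
\label{eq:HS}
\end{align}
where $\psi=\Gamma'/\Gamma$, the parameter $\nu$ keeps its dependence on $\epsilon$, and $\gamma_\phi$ is given through order $\epsilon^3$ in (\ref{eq:gphi}). The leading term of (\ref{eq:HS}) is the formula of \cite{G}.

Unlike \cite{G}, we use the Lagrangian. We place the fields on a light ray, a device familiar from the $\phi^4$ theory and the $1/N$ expansion \cite{DM,DKM,BM}, and we work in position space with a background field, as in \cite{OO}. The graphs we need have up to $3(n-1)$ loops. However, all the lines that join a light ray to one vertex merge into a single line, so that each graph reduces to a chain of at most three lines, whatever $n$ is.

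Section \ref{sec:spin} sets up the mixing problem and section \ref{sec:chain} evaluates the chains. In section \ref{sec:dil} we derive (\ref{eq:main}), and in section \ref{sec:spec} we test it and extract explicit spectra. Eq.~(\ref{eq:HS}) is derived in section \ref{sec:HS}, and section \ref{sec:concl} contains our conclusions. Appendix \ref{app} lists the intermediate results for the tricritical examples.

\section{Spinning Operators}
\label{sec:spin}

We normalize the free propagator to $1/x^{2\nu}$, where $x^{2\lambda}\equiv(x^2)^\lambda$, and take the interaction
\begin{equation}
S_{\rm int}=\frac{g_0}{(2n)!}\int_x\phi^{2n}\,,\qquad \int_x\equiv\int\frac{d^dx}{\pi^{d/2}}\,.
\end{equation}
Dimensional regularization removes the tadpoles and keeps the relevant couplings at their critical values. The natural regulator is
\begin{equation}
\delta=\frac{q\,\epsilon}2\,,\qquad \frac d2=n\nu+\delta\,,\qquad q\nu=1-\delta\,,
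\end{equation}
and the bare coupling is $g_0=\mu^{2\delta}\left(g+O(g^2)\right)$.

Let $\zeta$ be a complex null vector. The leading-twist operators are $Q(\partial_z)\,\OO(z)|_{z=0}$, where $Q$ is a symmetric homogeneous polynomial of degree $\ell$ and
\begin{equation}
\OO(z)=\phi(z_1\zeta)\cdots\phi(z_N\zeta)\,.
\end{equation}
The matrix of anomalous dimensions is then a linear operator $\HH$ on symmetric polynomials $\Psi(z)$, which preserves the degree and commutes with translations. The total derivatives correspond to the $Q$'s that annihilate all translation invariant polynomials. To discard them we restrict $\HH$ to the space $V_{N,\ell}$ of symmetric, translation invariant polynomials of degree $\ell$, as in \cite{DKM}. The dimension of $V_{N,\ell}$ is the number of free primaries, namely the coefficient of $t^\ell$ in $\prod_{j=2}^N(1-t^j)^{-1}$.

For a subset $A$ of $a$ variables put $z_A=\sum_{i\in A}t_iz_i$. We denote by $\bra\cdots\ket$ the normalized average over the simplex $t_i\ge0$, $\sum t_i=1$, with weight $\prod t_i^{\nu-1}$. Since $(x-z\zeta)^2$ is linear in $z$, Feynman's formula reads
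\begin{equation}
\prod_{i\in A}\frac1{(x-z_i\zeta)^{2\nu}}=\Big\bra\frac1{(x-z_A\zeta)^{2a\nu}}\Big\ket\,.
\label{eq:merge}
\end{equation}
This is the merging of lines mentioned above. It suggests the definition
\begin{equation}
(P_A\Psi)(z)=\big\bra\Psi(z)\big|_{z_i\to z_A,\ i\in A}\big\ket\,.
\label{eq:P}
\end{equation}
Clearly $P_A^2=P_A$. Moreover $P_A$ is self-adjoint in the positive scalar product whose reproducing kernel is $\prod_i(1-z_i\bar z'_i)^{-\nu}$. Indeed, by Feynman's formula it replaces the factors with $i\in A$ by the average of $(1-z_A\bar z'_A)^{-a\nu}$ over both $z_A$ and $\bar z'_A$, which is symmetric.

We compute the counterterms of $\OO$ in a background $\phi(x)=f(\hat x)$, where
\begin{equation}
\hat x=\bar\zeta\cdot x\,,\qquad \bar\zeta^2=0\,,\qquad \bar\zeta\cdot\zeta=1\,,
\end{equation}
and $f$ is a polynomial. Operators with contracted derivatives vanish on this background; we return to them in section \ref{sec:dil}. The products $\prod_if(z_i)$ span the symmetric polynomials, so we may replace them by a general $\Psi$.

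Suppose that a graph with $j$ vertices, added to the counterterm graphs of its subdivergences, has singular part $g^j(r'/\delta^2+r/\delta)$. Since $\beta(g)=-2\delta g+O(g^2)$, its contribution to $\HH$ is
\begin{equation}
-2j\,g^j\,r\,.
\label{eq:rule}
\end{equation}
We leave $\nu$ unexpanded in the residues. This differs from minimal subtraction by a finite renormalization, which does not change the eigenvalues at the fixed point. The rule (\ref{eq:rule}) still applies, because it only requires each double pole to be the usual multiple of the product of the residues of a subgraph and of the contracted graph. We shall see that this holds with $\nu$ unexpanded. Finally, $r$ does not depend on the infrared regulator. We may choose it graph by graph, provided the same one is used in the counterterm graphs \cite{Vlad}.

\section{Chain Integrals}
\label{sec:chain}

We represent a line of index $\lambda$ as
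\begin{equation}
\frac1{x^{2\lambda}}=\frac1{\Gamma(\lambda)}\int_0^\infty ds\,s^{-\lambda-1}e^{-x^2/s}\,,
\end{equation}
so that the integrals over the vertices are Gaussian. Because $\bar\zeta^2=0$, the variables $\hat x$ have vanishing covariance. A polynomial $F$ in these variables is therefore evaluated at the centre of the Gaussian.

Consider a chain of lines joining two fixed points $x$ and $y$, with parameters $s_i=s\alpha_i$ and $\sum\alpha_i=1$. The Gaussian integral is $(\prod_is_i/s)^{d/2}e^{-(x-y)^2/s}$, and at its centre the vertices divide the segment from $x$ to $y$ in the ratios $\alpha_i$. We write
\begin{equation}
\lambda'=\frac d2-\lambda\,,\qquad [d\alpha]=D\alpha\,\prod_i\frac{\alpha_i^{\lambda_i'-1}}{\Gamma(\lambda_i)}\,,
\end{equation}
where $D\alpha$ is the flat measure on the simplex, and we define the integrals by analytic continuation in the exponents. For two lines the integral over $s$ gives
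\begin{equation}
\int_w\frac{F(\hat w)}{(x-w)^{2\lambda_1}(w-y)^{2\lambda_2}}
=\frac{\Gamma(\lambda)}{(x-y)^{2\lambda}}\int[d\alpha]\,F\big(\hat x+\alpha_1(\hat y-\hat x)\big)\,,
\qquad \lambda=\lambda_1+\lambda_2-\frac d2\,.
\label{eq:G}
\end{equation}

If both ends lie on the light ray, the exponential equals one and an infrared regulator is needed. We impose $s<1$. For two lines this replaces the prefactor $\Gamma(\lambda)/(x-y)^{2\lambda}$ in (\ref{eq:G}) by $-1/\lambda$. For three lines it gives
\begin{equation}
\int_x\int_y\frac{F(\hat x,\hat y)}{(x-z\zeta)^{2\lambda_1}(y-z'\zeta)^{2\lambda_2}(x-y)^{2\lambda_3}}
=\frac1\sigma\int[d\alpha]\,F(X,Y)\,,\qquad \sigma=d-\sum_i\lambda_i\,,
\label{eq:closed}
\end{equation}
with
\begin{equation}
X=z+\alpha_1(z'-z)\,,\qquad Y=z'+\alpha_2(z-z')\,,\qquad X-Y=\alpha_3(z-z')\,.
\label{eq:XY}
\end{equation}

If one end of the chain is integrated over, the Gaussian integral is $\prod_is_i^{d/2}$ and its centre is the fixed end. With the same regulator,
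\begin{align}
\int_x\frac{F(\hat x)}{(x-z\zeta)^{2\lambda}}&=\frac{F(z)}{\lambda'\,\Gamma(\lambda)}\,,
\label{eq:single}\\
\int_x\int_y\frac{F(\hat y)}{(x-z\zeta)^{2\lambda_1}(x-y)^{2\lambda_2}}
&=\frac{\Gamma(\lambda_1')\,\Gamma(\lambda_2')}{\Gamma(\lambda_1)\,\Gamma(\lambda_2)\,\Gamma(1+\lambda_1'+\lambda_2')}\,F(z)\,.
\label{eq:open}
\end{align}

\section{Dilatation Operator}
\label{sec:dil}

A graph with one vertex preserves the number of fields when a set $S$ of $n$ fields of $\OO$ is contracted with the vertex. By (\ref{eq:merge}) and (\ref{eq:single}) it equals $-g\,P_S/(n!\,\Gamma(n\nu)\,\delta)$. The rule (\ref{eq:rule}) gives the first term of (\ref{eq:main}), with
\begin{equation}
u=\frac{2g}{n!\,\Gamma(n\nu)}\,.
\label{eq:u}
\end{equation}
In this term $P_S$ must be evaluated with the exact $\nu$. The same pole $1/(\delta\,\Gamma(n\nu))$ of an $n$-fold line, now between two vertices, defines the first counterterm of the coupling.

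A single vertex also produces a pole when $|S|=2n-1$. On a general background the integral (\ref{eq:single}) is $\Gamma(\lambda)^{-1}\int_0^1ds\,s^{\lambda'-1}e^{s\partial^2/4}\phi$, and here $\lambda'=2\delta-1$. Its pole is $\partial^2\phi/(8\delta\,\Gamma(\nu+2))$. We eliminate $\partial^2\phi$ from the basis of operators with the equation of motion
\begin{equation}
\partial^2\phi=\frac{4g}{(2n-1)!\,\Gamma(\nu)}\,\phi^{2n-1}+O(g^2)\,.
\end{equation}
The pole then becomes a term of second order,
\begin{equation}
-\frac{g^2\rho}{2\delta}\,P_S\,,\qquad
\rho=\frac1{(2n-1)!\,\Gamma(\nu)\,\Gamma(\nu+2)}\,,\qquad g^2\rho=\frac{u^2}{2C}+O(\epsilon^3)\,,
\label{eq:rho}
\end{equation}
and it contributes $u^2P_S/C$ to $\HH$.

Consider now two vertices $x$ and $y$ joined by $k$ lines. Let a set $A$ of $a$ fields of $\OO$ be contracted with $x$, and a set $B$ of $b$ fields with $y$. The number of fields is preserved if
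\begin{equation}
a+b+k=2n\,.
\end{equation}
Then $x$ carries $b$ background fields, $y$ carries $a$ of them, and the graph has weight $g^2/(a!\,b!\,k!)$. If $k=0$ the graph factorizes and has no simple pole after the subtractions.

If $b=0$ the graph is the open chain (\ref{eq:open}), with $\lambda_1'=(n-a)\nu+\delta$ and $\lambda_2'=(a-n)\nu+\delta$. It is finite unless $a=1$, $n$ or $2n-1$. For $a=n$ it is proportional to $\Gamma(\delta)^2/\Gamma(1+2\delta)=\delta^{-2}+O(1)$. Its two counterterm graphs are pure double poles, so it does not contribute. For $a=2n-1$ it is the term (\ref{eq:rho}), which we have already counted. For $a=1$ it is the self-energy, with pole $-g^2\rho/2\delta$. Half of this belongs to the field in $\OO$, so each of the $N$ fields contributes $\gamma_\phi=g^2\rho$. We have thus obtained the second term of (\ref{eq:main}).

If $a,b,k\ge1$ we put $(m_1,m_2,m_3)=(a,b,k)$. The graph is the chain (\ref{eq:closed}), with $z=z_A$, $z'=z_B$ and
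\begin{equation}
\lambda_i=m_i\nu\,,\qquad \lambda_i'=(n-m_i)\nu+\delta\,,\qquad \sigma=2\delta\,.
\end{equation}
Since $m_i\le2n-2$ we have $(n-m_i)\nu>-1$. Hence the integral over $\alpha$ is regular at $\delta=0$ unless some $m_i$ equals $n$, which can happen for at most one $i$. In the regular case $r$ is one half of this integral, times the weight of the graph.

Suppose that $m_i=n$. At fixed $\nu$ the integral over $\alpha$ is $E(\delta)/\delta+c+O(\delta)$. Here $E(\delta)$ is the integral over the edge $\alpha_i=0$ with the factor $\alpha_i^{\delta-1}$ omitted, and it depends on $\delta$ through the other two exponents. The counterterm graph is $-1/(\delta\,\Gamma(n\nu))$ times the two-line chain in which line $i$ is contracted. With the regulator $s<1$ it equals $-E(\delta)/\delta^2$ exactly. The sum is
\begin{equation}
\frac1{2\delta}\left(\frac{E(\delta)}\delta+c\right)-\frac{E(\delta)}{\delta^2}
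=-\frac{E(0)}{2\delta^2}+\frac{c-E'(0)}{2\delta}+O(1)\,.
\end{equation}
The double pole has the product form required by (\ref{eq:rule}). The combination $c-E'(0)$ is the finite part at $\eta=0$ of $E(-\eta)/\eta+c$. It is therefore the finite part of the original integral, with $\delta$ replaced by $\eta$ in the singular exponent and by $-\eta$ in the other two.

Both cases are covered by one formula. Define
\begin{equation}
\kappa_i=\begin{cases}\eta& m_i=n\,,\\ (n-m_i)\nu-\eta& m_i\ne n\,,\end{cases}
\qquad
W_{abk}=-\frac{n!^2\,\Gamma(n\nu)^2}{2\,\Gamma(\kappa)}\prod_{i=1}^3\frac{\Gamma(\kappa_i)}{m_i!\,\Gamma(m_i\nu)}\,,
\label{eq:W}
\end{equation}
where $\kappa=\kappa_1+\kappa_2+\kappa_3$. Using (\ref{eq:rule}) and (\ref{eq:u}), the graph contributes $u^2K_{AB}$, with
\begin{equation}
K_{AB}\Psi=\FP_{\eta=0}\;W_{abk}\,\big\bra\Psi\big(X^{[b]},Y^{[a]},\dots\big)\big\ket\,.
\label{eq:K}
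\end{equation}
Here $\FP$ is the constant term of the Laurent series, $X^{[b]}$ stands for $b$ copies of $X$, and the dots are the variables outside $A\cup B$. The brackets average over $z_A$, over $z_B$ and over $\alpha$, the last by the rule
\begin{equation}
\bra\alpha_1^{j_1}\alpha_2^{j_2}\alpha_3^{j_3}\ket=\frac{(\kappa_1)_{j_1}(\kappa_2)_{j_2}(\kappa_3)_{j_3}}{(\kappa)_{j_1+j_2+j_3}}\,,
\qquad (x)_j=\frac{\Gamma(x+j)}{\Gamma(x)}\,.
\end{equation}
In $K_{AB}$ one may set $\nu=1/q$. This completes the computation of (\ref{eq:main}).

It remains to consider the operators that vanish on our background. Those with the right spin and classical dimension have $N-2qj$ fields and $j\ge1$ pairs of contracted derivatives. We call them shorter operators. A one-vertex graph with $a$ lines changes the number of fields by $2(n-a)$. Apart from the tree graph $a=1$ and graphs with no background field, which need no counterterm, it can therefore change $j$ only if $a=2n-1$. In that case its pole contains $\partial^2\phi$ and is of order $g^2$ in our basis. All matrix elements between different $j$ are thus $O(\epsilon^2)$. They can affect an eigenvalue at order $\epsilon^2$ only if its first-order value also occurs among the shorter operators.

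Even such a coincidence is harmless in two cases. The first is $N\le2n$. The shorter operators then have at most two fields, and up to the equation of motion they are $\partial^2$ of a leading-twist operator with at most two fields. These mix only among themselves, so the full matrix is triangular.

The second case is $\gamma^{(1)}=0$. Since the $P_S$ are orthogonal projectors, an operator annihilated by their sum is annihilated by each of them. By (\ref{eq:merge}) it then receives no contribution from any graph in which $n$ of its fields go to the same vertex. A two-vertex graph that lowers the number of fields by $2q$ or more, and has at least one background field, has $a+b\ge2n-1$. So $a\ge n$ or $b\ge n$, and the graph vanishes. The second-order matrix on the degenerate subspace is again triangular. This establishes the range of validity stated below (\ref{eq:main}).

The kernel of the first-order term consists of the $\Psi$ that vanish when $n$ variables coincide. For $N\le n$ and $\ell>0$ it is the whole of $V_{N,\ell}$. For $N>n$ it is defined by $O(\ell^{N-n-1})$ conditions, while $\dim V_{N,\ell}$ grows as $\ell^{N-2}$. Hence almost all operators of large spin have $\gamma^{(1)}=0$, as was noticed for $n=2$ in \cite{KW}.

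\section{Spectrum}
\label{sec:spec}

On a constant $\Psi$, eq.~(\ref{eq:main}) gives
\begin{equation}
\gamma_{\phi^N}=u\binom Nn+\frac{u^2}{2C}\left[N+2\binom N{2n-1}\right]
+\frac{u^2}2\sum_{a,b}\frac{N!}{a!\,b!\,(N-a-b)!}\,\overline W_{abk}\,,
\label{eq:scalar}
\end{equation}
where $\overline W=\FP W$ is symmetric in its three indices. All such sums run over $a,b,k\ge1$ with $a+b+k=2n$. When one index equals $n$,
\begin{equation}
\overline W_{a,\,n-a,\,n}=-\frac12\binom na\big[\psi(1)+\psi(n\nu)-\psi(a\nu)-\psi((n-a)\nu)\big]\,.
\end{equation}

The $\beta$-function is not needed to find the fixed point. There $\phi^{2n-1}$ is a descendant of $\phi$ \cite{RT}, so that $\gamma_{\phi^{2n-1}}=\gamma_\phi+2\delta$. Using the symmetry of $\overline W$, this condition becomes $\frac C2u-\omega u^2=q\epsilon$, and
\begin{equation}
u=\frac{2q\epsilon}C\left(1+\frac{4q\,\omega}{C^2}\,\epsilon\right)+O(\epsilon^3)\,,\qquad
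\omega=-\frac nC-\frac16\sum_{a,b}\frac{(2n)!}{a!\,b!\,k!}\,\overline W_{abk}\,.
\label{eq:ustar}
\end{equation}
For $n=2$ we have $\overline W_{112}=-1$ and the familiar value $\omega=17/3$. For $n=3$,
\begin{equation}
\overline W_{114}=\frac34\,,\quad \overline W_{123}=-3\,,\quad \overline W_{222}=-\frac{9\pi^2}8\,,\qquad
u=\frac\epsilon5+\left(\frac{843}{1250}+\frac{27\pi^2}{400}\right)\epsilon^2\,.
\label{eq:u3}
\end{equation}
With these values (\ref{eq:scalar}) coincides for all $N$ with the result of \cite{OO}, quoted as eq.~(2.13) of \cite{H}.

To treat spinning operators it is convenient to evaluate $\HH\Psi$ at the point $(1,0,\dots,0)$. We omit the vanishing arguments and write $\Psi(1)$ for the value there. The subsets that do not contain the first variable act as they do on a constant. If the first variable belongs to $A$, then $z_B=0$ and $\bra z_A^\ell\ket=(\nu)_\ell/(a\nu)_\ell$. In that case $X=(1-\alpha_1)z_A$ and $Y=RX$, where $R=\alpha_2/(1-\alpha_1)$ is independent of $\alpha_1$ and has moments $\bra R^j\ket=(\kappa_2)_j/(\kappa_2+\kappa_3)_j$. Thus for $\Psi\in V_{N,\ell}$
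\begin{align}
(\HH\Psi)(1)={}&\big(\gamma_{\phi^{N-1}}+\gamma_\phi\big)\Psi(1)
+u\binom{N-1}{n-1}\frac{(\nu)_\ell}{(n\nu)_\ell}\Psi(1^{[n]})
+\frac{u^2}C\binom{N-1}{2n-2}\frac{(\nu)_\ell}{(\nu+2)_\ell}\Psi(1^{[2n-1]})\nonumber\\
&+u^2\sum_{a,b}\binom{N-1}{a-1}\binom{N-a}b\frac{(\nu)_\ell}{(a\nu)_\ell}\,
\FP_{\eta=0}\,W_{abk}\frac{(\kappa_2+\kappa_3)_\ell}{(\kappa)_\ell}\,\big\bra\Psi(1^{[b]},R^{[a]})\big\ket\,.
\label{eq:eval}
\end{align}

This identity provides a test for all $n$ and all spins. The divergence of $\cJ_{\ell+1}$, with $\ell\ge3$ odd, is an operator with $2n$ fields and spin $\ell$. Its dimension must be $\D_{\cJ_{\ell+1}}+1$. Put $N=2n$ in (\ref{eq:eval}), so that the last term has $k$ vanishing arguments. The reflection $z\to1-z$ changes the sign of $\Psi$, exchanges $b$ with $k$ and sends $R$ to $1-R$, while the coefficients are symmetric in $b$ and $k$. Therefore the last sum vanishes. For the same reason $\Psi(1^{[n]})=0$ and $\Psi(1^{[2n-1]})=-\Psi(1)$. Evaluation at $(1,0,\dots,0)$ is then a left eigenvector of $\HH$, with eigenvalue
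\begin{equation}
2\delta+2\gamma_\phi\left[1-\frac{(\nu+1)(\nu+2)}{(\ell+\nu+1)(\ell+\nu)}\right]=2\delta+\gamma_{\ell+1}\,.
\end{equation}
Since $2n\nu+2\delta=2\nu+2$, this is the required value.

For $\ell=2$ and $\ell=3$ there is at most one operator for each $N$. In terms of $p_j=\sum_iz_i^j$ it corresponds to
\begin{equation}
\Psi_2=Np_2-p_1^2\,,\qquad \Psi_3=N^2p_3-3Np_1p_2+2p_1^3\,.
\label{eq:Psi23}
\end{equation}
Dividing (\ref{eq:eval}) by $\Psi_\ell(1)$ gives its anomalous dimension through order $\epsilon^2$ as a finite sum. The sums for $n=3$ are carried out in appendix \ref{app}.\footnote{At first order and for $n=3$ we find, with $p=N-1$, the values $(p-1)(p-2)(5p+9)/150$ for $\ell=2$ and $(p-2)(7p^2+2p-45)/210$ for $\ell=3$. They agree with tables 2 and 3 of \cite{H}. The corresponding expressions in the preprint of \cite{G} contain $5p+18$ and $7p^2+11p-90$, which amounts to doubling the second term of (\ref{eq:eval}).}

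We turn to the three-field operators with $n\ge3$ and $\ell\ge2$, for which the first-order term vanishes. For $a=b=1$ the exponents are $(\kappa_1,\kappa_2,\kappa_3)=(1,1,\nu-1)$, and
\begin{equation}
u^2K_{\{1\}\{2\}}=-2\gamma_\phi(\nu+1)(\nu+2)\,{\sf k}_{12}\,,\qquad
{\sf k}_{12}\Psi=\int D\alpha\;\alpha_3^{\nu-2}\,\Psi(X,Y,z_3)\,.
\end{equation}
The same kernel occurs in the $1/N$ expansion of the vector model \cite{DKM}. As shown there, it commutes with the collinear group $SL(2)$, and its eigenvalue on a pair of spin $j$ is $1/((j+\nu)(j+\nu-1))$.

For $(a,b)=(2,1)$ the exponents are $(1-\nu,1,2\nu-1)$. We have $\Psi(X,Y,Y)=\alpha_3^\ell(z_A-z_B)^\ell\,\Psi(1)$, while $P_A\Psi=\bra(z_B-z_A)^\ell\ket\,\Psi(1)$. Hence $K_{AB}$ is a multiple of $P_A$, and altogether
\begin{equation}
\HH=\gamma_\phi\left[3-2(\nu+1)(\nu+2)\sum_{i<j}\left({\sf k}_{ij}
+\frac{(-1)^\ell\,(2\nu)_{\ell-1}}{\nu(1-\nu)\,(\nu)_{\ell+1}}\,P_{\{i,j\}}\right)\right]+O(\epsilon^3)\,,
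\label{eq:three}
\end{equation}
with $\gamma_\phi=2q^2\epsilon^2/C^3$ at this order.

For $\ell=2,3$ a pair can only have spin $0$ or $2$. Evaluation at $(1,0,0)$ shows that $\sum P_{\{i,j\}}$ has eigenvalue $1+2(-1)^\ell(\nu)_\ell/(2\nu)_\ell$, and this fixes the weights of the two spins. We find, for every $n\ge3$,
\begin{equation}
\gamma^{(2)}_{3,2}=\frac{2q^2}{C^3}\left[\frac{8q(2q+3)}{(q-1)(q+2)}-3\right]\,,\qquad
\gamma^{(2)}_{3,3}=\frac{2q^2}{C^3}\left[\frac{6q(4q+1)}{(q-1)(3q+1)}-3\right]\,.
\end{equation}

Table \ref{tab} collects the lowest operators of the tricritical model. It includes the first degenerate cases with three and four fields, at spin $6$ and spin $4$ respectively.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c|l}
$N$&$\ell$&$\gamma^{(1)}$&$\gamma^{(2)}$\\ \hline
3&2&0&$\frac1{40}$\\
3&3&0&$\frac{87}{7000}$\\
3&4&0&$\frac{811}{21000}$\\
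3&5&0&$\frac{39}{2200}$\\
3&6&0&$\frac{61273\pm2\sqrt{923910289}}{3003000}$\\ \hline
4&2&$\frac8{25}$&$\frac{1863}{3125}+\frac{189}{2000}\pi^2$\\
4&3&$\frac4{35}$&$\frac{36399}{214375}+\frac{27}{700}\pi^2$\\
4&4&$\frac4{15}$&$\frac{195779}{354375}+\frac{17}{200}\pi^2$\\
4&4&0&$\frac{68}{2625}-\frac{9}{6400}\pi^2$\\ \hline
5&2&$\frac{29}{25}$&$\frac{5593}{5000}+\frac{567}{4000}\pi^2$\\
5&3&$\frac57$&$\frac{275769}{343000}+\frac{1377}{11200}\pi^2$
\end{tabular}
\caption{Leading-twist operators of the tricritical Ising model in $d=3-\epsilon$. The column $\gamma^{(1)}$ agrees with \cite{H}. The column $\gamma^{(2)}$ is new.}
\label{tab}
\end{table}

\section{Higher-Spin Currents}
\label{sec:HS}

Let $N=2$, $n\ge3$ and $\Psi=(z_1-z_2)^\ell$ with $\ell$ even, and put $h=\ell+\nu$. Two chains will appear. The first is (\ref{eq:closed}) with $\lambda_1=\lambda_2=\nu$ and $\lambda_3=2-\sigma$, which by (\ref{eq:XY}) multiplies $\Psi$ by $T(\sigma)/\sigma$. The second is the self-energy chain (\ref{eq:open}) with $\lambda_1=\nu$ and $\lambda_2=\nu+2-\sigma$, which gives $\Sigma(\sigma)/\sigma$. Explicitly,
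\begin{equation}
T(\sigma)=\frac1{\Gamma(\nu)^2\,\Gamma(2-\sigma)\,(h+\sigma)(h-1+\sigma)}\,,\qquad
\Sigma(\sigma)=\frac1{(\sigma-1)\,\Gamma(\nu)\,\Gamma(\nu+2-\sigma)}\,.
\end{equation}
The two-vertex graphs have $\sigma=2\delta$, with weights $g^2/(2q)!$ and $g^2/(2q+1)!$ respectively.

We now list the graphs with three vertices $x,y,w$. There is one self-energy graph. It has $q$ lines between $x$ and $y$, and $n$ lines from $w$ to each of them. The other graphs have four legs, namely two lines to $\OO$ and two background fields. Since each vertex has valence $2n$, two vertices are joined by $n-2+L$ lines, where $L$ is the number of legs at the third. The distribution of legs $(4,0,0)$ is a tadpole, so only $(2,2,0)$, $(2,1,1)$ and $(3,1,0)$ remain.

For $\ell>0$ a graph vanishes if both background fields, or both lines from $\OO$, are attached to one vertex. In the first case $\Psi$ is evaluated at coinciding points. In the second case the result is $\bra F(z_A)\ket$ with $F$ translation invariant, hence a constant, whereas it must have degree $\ell$. Two types of graph survive.
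\begin{itemize}
\item[(a)] Each of $x$ and $y$ has one line to $\OO$ and one background field. The weight is $-g^3/((n-2)!\,n!^2)$.
\item[(b)] The vertex $x$ has one line to $\OO$ and one background field, $y$ has the other line to $\OO$, and $w$ has the other background field. Including the mirror graph, the weight is $-2g^3/(q!^2\,n!)$.
\end{itemize}

In each case we integrate over $w$ with (\ref{eq:G}). In graph (a), and in the self-energy graph, whose weight is $-g^3/(q!\,n!^2)$, both indices are $n\nu$. The integration produces the factor
\begin{equation}
\frac{\Gamma(n\nu-\delta)\,\Gamma(\delta)^2}{\Gamma(n\nu)^2\,\Gamma(2\delta)}
=\frac2{\delta\,\Gamma(n\nu)}\left[1-\delta\,\psi(\nu+1)+O(\delta^2)\right]\,.
\label{eq:Ga}
\end{equation}
In graph (b) the indices are $q\nu$ and $n\nu$, and $F=(\hat x-\hat w)^\ell$ becomes $\alpha_1^\ell(\hat x-\hat y)^\ell$. The factor is
\begin{equation}
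\frac{\Gamma(1-2\delta)\,\Gamma(h+\delta)\,\Gamma(\delta)}{\Gamma(1-\delta)\,\Gamma(n\nu)\,\Gamma(h+2\delta)}
=\frac1{\delta\,\Gamma(n\nu)}\left[1-\delta\,\psi(h)+O(\delta^2)\right]\,.
\label{eq:Gb}
\end{equation}
What is left is the chain of the two-vertex graph, now with $\sigma=3\delta$.

The only subdivergences are the $n$-fold lines. Their counterterm graphs subtract the poles of (\ref{eq:Ga}) and (\ref{eq:Gb}), multiplied by the chain with $\sigma=2\delta$. If $\psi$ denotes the digamma function in the relevant square bracket, the pole is therefore multiplied by
\begin{equation}
(1-\delta\,\psi)\frac{T(3\delta)}{3\delta}-\frac{T(2\delta)}{2\delta}
=-\frac{T(0)}{6\delta}-\frac{\psi\,T(0)}3+O(\delta)\,,
\end{equation}
and likewise for $\Sigma$. Once more the double pole has the product form. Applying (\ref{eq:rule}) to the simple poles we obtain, up to terms of order $\epsilon^4$,
\begin{align}
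\gamma_\phi&=\frac{g^2}{(2q+1)!\,\Gamma(\nu)^2\,\nu(\nu+1)}\left[1+u\binom{2q+1}n\psi(\nu+1)\right]\,,
\label{eq:gphig}\\
\gamma_\ell-2\gamma_\phi&=-\frac{2g^2}{(2q)!\,\Gamma(\nu)^2\,h(h-1)}
\left[1+u\binom{2q}n\psi(\nu+1)+u\binom{2q}q\psi(h)\right]\,.
\label{eq:glg}
\end{align}
Their ratio is
\begin{equation}
\frac{\gamma_\ell-2\gamma_\phi}{2\gamma_\phi}=-\frac{(2q+1)\,\nu\,(\nu+1)}{h(h-1)}
\left[1+u\binom{2q}q\big(\psi(h)-\psi(\nu+1)\big)\right]+O(\epsilon^2)\,.
\label{eq:ratio}
\end{equation}
At the fixed point (\ref{eq:ustar}) we have, to leading order,
\begin{equation}
u\binom{2q+1}n=2\delta\,,\qquad u\binom{2q}q=2\delta\,\frac{\nu+1}{\nu+2}=\frac{n(n-1)}{2n-1}\,\epsilon\,.
\label{eq:ubin}
\end{equation}
Moreover $(2q+1)\nu=(\nu+2)\big(1-\frac{2\delta}{\nu+2}\big)$ exactly. By (\ref{eq:ubin}) the last factor turns $\psi(\nu+1)$ into $\psi(\nu+2)$ in (\ref{eq:ratio}). This proves (\ref{eq:HS}) for $\ell>0$.

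When $g$ is traded for $u$ in (\ref{eq:gphig}), the digamma function cancels against the expansion of $\Gamma(n\nu)^2=\Gamma(\nu+1-\delta)^2$. Thus
\begin{equation}
\gamma_\phi=\frac{n\,u^2}{2C}\,\frac\nu{\nu+1}+O(\epsilon^4)
=\frac{2q^2\epsilon^2}{C^3}\left[1+\left(\frac{8q\,\omega}{C^2}-\frac{q^2}{2n}\right)\epsilon\right]+O(\epsilon^4)\,.
\label{eq:gphi}
\end{equation}
This gives the known values $\frac{\epsilon^2}{108}\big(1+\frac{109}{108}\epsilon\big)$ for $n=2$ and $\frac{\epsilon^2}{1000}+\big(\frac{2279}{375000}+\frac{27\pi^2}{40000}\big)\epsilon^3$ for $n=3$.

For $\ell=0$ the background is constant, and we must restore the graphs that were discarded. They are of three kinds.

First, both lines from $\OO$ may end on one vertex. Integrating over another vertex with (\ref{eq:G}) leaves the open chain with indices $2\nu$ and $2-3\delta$, which is regular for $n\ge3$. The prefactor has at most a simple pole, and the counterterm graph removes it. These graphs do not contribute.

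Second, there is the graph $(3,1,0)$ with both background fields and one line from $\OO$ at the same vertex. The integral over the vertex without legs has indices $(n\pm1)\nu$. It is proportional to $\Gamma(\nu+\delta)\Gamma(\delta-\nu)/\Gamma(2\delta)=O(\delta)$, which cancels the pole of $T(3\delta)/3\delta$. This graph does not contribute either.

Third, there is the graph $(2,1,1)$ with both background fields at one vertex, whose weight is $-g^3/(2\,q!^2\,n!)$. We integrate over that vertex first. Both indices are $q\nu$, and (\ref{eq:G}) gives the finite factor $\Gamma(\nu)^2\Gamma(1-\nu)/\Gamma(2\nu)$ times the chain $T(3\delta)/3\delta$. In the counterterm graph the same integral is scaleless and vanishes. The contribution to $\gamma_0$ is therefore
\begin{equation}
-\frac{g^3}{q!^2\,n!}\,\frac{\Gamma(1-\nu)}{\nu(1-\nu)\,\Gamma(2\nu)}\,.
\end{equation}
Since $g=n!\,\Gamma(\nu)\,\epsilon/C$ at leading order, this is the last term of (\ref{eq:HS}), and the derivation is complete.

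In the tricritical model the new term reads
\begin{align}
\gamma^{(3)}_\ell={}&\left(\frac{2279}{46875}+\frac{27\pi^2}{5000}\right)\frac{\ell^2-4}{4\ell^2-1}
-\frac{9\pi^2}{2000}\,\delta_{\ell,0}\nonumber\\
&-\frac3{100\,(4\ell^2-1)}\left[\frac{4\ell}{4\ell^2-1}-\frac8{15}
+\frac65\Big(\psi\big(\ell+\tfrac12\big)-\psi\big(\tfrac52\big)\Big)\right]\,.
\label{eq:tri}
\end{align}
For instance the first broken current has
\begin{equation}
\D_{\cJ_4}=5-\epsilon+\frac4{2625}\,\epsilon^2+\left(\frac{186086}{20671875}+\frac{9\pi^2}{8750}\right)\epsilon^3+O(\epsilon^4)\,.
\end{equation}

Eq.~(\ref{eq:HS}) passes four checks, none of which was used in deriving it.
\begin{enumerate}
\item It gives $\gamma_2=0$ for every $n$, as conservation of the stress tensor requires.
\item At $\ell=0$, eq.~(\ref{eq:tri}) gives $\gamma^{(3)}_{\phi^2}=\frac{3866}{46875}+\frac{171\pi^2}{10000}$. This is the six-loop result of \cite{Hager,JO}, quoted as eq.~(2.3) of \cite{H}.
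\item For $n=2$ and $\ell\ge2$ the first line of (\ref{eq:HS}) gives
\[
\gamma_\ell^{(3)}=\frac{109\,\ell^3(\ell+2)+373\,\ell^2-384\,\ell-324-432\,\ell(\ell+1)\sum_{j=1}^\ell\frac1j}{5832\,\ell^2(\ell+1)^2}\,,
\]
which is the known Wilson-Fisher value \cite{DGM,GKSS}.
\item At large spin $\gamma_\ell-2\gamma_\phi$ must decay as $\ell^{-\tau}$, where $\tau$ is the twist of the exchanged operator \cite{FKPS,KZ}. At this order that operator is $\phi^{2n-2}$ \cite{Hth}. The coefficient of $\log\ell$ in (\ref{eq:HS}) gives $\tau=2-\frac{n(n-1)}{2n-1}\epsilon$, which is indeed $2q\nu+u\binom{2q}n$.
\end{enumerate}

\section{Conclusions}
\label{sec:concl}

We have extended by one order in $\epsilon$, at every multicritical point $\phi^{2n}$, the two families of results obtained in \cite{G}. The operator (\ref{eq:main}) reduces the leading-twist spectrum at order $\epsilon^2$ to finite matrices, whose entries are finite sums of products of gamma and digamma functions. It covers degenerate operators and those with no first-order anomalous dimension. Eq.~(\ref{eq:HS}) gives the currents at order $\epsilon^3$. At $\ell=0$ it gives the dimension of $\phi^2$, and hence the correlation length exponent, to the same order for all $n\ge3$.

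At order $\epsilon^2$ the dimension of $\phi^2$ is the continuation of that of the currents to spin zero \cite{G}. Eq.~(\ref{eq:HS}) shows that this ceases to be true at order $\epsilon^3$, and it gives the difference. A bootstrap calculation at this order therefore cannot assume that the formula for the currents extends to $\ell=0$.

Two limitations remain. For $N>2n$, if a non-zero $\gamma^{(1)}$ is shared with a shorter operator, one also needs matrix elements that we have not computed. In addition, our derivation relies on Feynman graphs, and it would be interesting to recover the kernels (\ref{eq:K}) from conformal symmetry alone. The chain integrals do not depend on the flavour structure of the vertex, so the extension to $O(N)$ invariant models is a natural next step.

\appendix
\section{Tricritical matrix elements}
\label{app}

Here $n=3$. We give the intermediate steps that lead to table \ref{tab}.

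For $\ell=2,3$ we insert (\ref{eq:Psi23}) in (\ref{eq:eval}) and collect the second-order terms that act on $m$ fields. The result is
\begin{equation}
\gamma_{N,\ell}=\gamma_{\phi^{N-1}}+\gamma_\phi+\frac1{\Psi_\ell(1)}\left[u\binom{N-1}2\frac{(\nu)_\ell}{(3\nu)_\ell}\Psi_\ell(1^{[3]})
+\frac{u^2}{2\ell+1}\sum_{m=2}^5\binom{N-1}{m-1}v_m\right]\,,
\end{equation}
where $\nu=(1-\epsilon)/2$, the coupling is (\ref{eq:u3}), and
\begin{equation}
\gamma_{\phi^N}=u\binom N3+u^2\left[\frac N{40}+\frac34\binom N2-9\binom N3
-\Big(12+\frac{27\pi^2}8\Big)\binom N4-\frac{131}5\binom N5\right]\,.
\end{equation}
For $\ell=2$ we have $\Psi_2(1^{[b]})=b(N-b)$ and
\begin{align}
v_2&=\frac{11N-23}4\,,& v_4&=-\frac{782N-3056}{25}-\frac{27\pi^2}{32}(11N-38)\,,\nonumber\\
v_3&=-\frac{142N-391}5\,,& v_5&=-\frac{12303N-45849}{175}\,.
\end{align}
For $\ell=3$ we have $\Psi_3(1^{[b]})=b(N-b)(N-2b)$ and
\begin{align}
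v_2&=\frac{21}{20}(N-2)(3N-13)\,,\qquad v_3=-\frac6{35}\left(173N^2-1403N+2645\right)\,,\nonumber\\
v_4&=-\frac{35494N^2-407730N+1061216}{1225}-\frac{567\pi^2}{64}(N-4)(N-6)\,,\nonumber\\
v_5&=-\frac{250520N^2-2615943N+6826318}{3675}\,.
\end{align}

For three fields put $\xi=z_3-\frac12(z_1+z_2)$ and $\chi=\frac12(z_1-z_2)$. The translation invariant polynomial of degree $\ell$ in which the pair $(1,2)$ has spin $j$ is the average of $\chi^j(\xi-t\chi)^{\ell-j}$ over $-1<t<1$ with weight $(1-t^2)^{j+\nu-1}$. At $\nu=\frac12$ it is
\begin{equation}
f_j=\sum_{i\ge0}\binom{\ell-j}{2i}\frac{(\frac12)_i}{(j+1)_i}\,\xi^{\ell-j-2i}\chi^{j+2i}\,.
\end{equation}
If $\Psi=\sum_jc_jf_j$, eq.~(\ref{eq:three}) becomes
\begin{equation}
\frac{\HH\Psi}{\gamma_\phi}=3\Psi-30\sum_{\rm cyclic}\sum_j
\left[\frac1{4j^2-1}+\delta_{j,0}\frac{(-1)^\ell(\ell-1)!}{(\frac12)_{\ell+1}}\right]c_jf_j\,,
\qquad \gamma_\phi=\frac{\epsilon^2}{1000}\,.
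\end{equation}
The symmetric polynomials are generated by $I_2=\xi^2+3\chi^2$ and $I_3=\xi^3-9\xi\chi^2$. The eigenvectors for $\ell=2,3,4,5$ are $I_2$, $I_3$, $I_2^2$ and $I_2I_3$, with $\HH/\gamma_\phi$ equal to $25$, $\frac{87}7$, $\frac{811}{21}$ and $\frac{195}{11}$. For $\ell=6$ a basis is
\begin{equation}
I_2^3=f_0+\frac32f_2+\frac{159}8f_4+\frac{3937}{160}f_6\,,\qquad
I_6\equiv\frac{I_2^3-I_3^2}{27}=f_2-3f_4+\frac{99}{80}f_6\,,
\end{equation}
and one finds
\begin{equation}
\frac{\HH I_2^3}{\gamma_\phi}=\frac{17549}{429}I_2^3+\frac{17176}{143}I_6\,,\qquad
\frac{\HH I_6}{\gamma_\phi}=-\frac8{91}I_2^3-\frac9{91}I_6\,.
\end{equation}

For $N=\ell=4$ the operator $\sum_{|S|=3}P_S$ has eigenvalues $0$ and $1+3(\nu)_4/(3\nu)_4$. With $z_{ij}=z_i-z_j$, its eigenvectors at $\nu=\frac12$ are
\begin{equation}
\Phi_0=\frac12\left(z_{12}^2z_{34}^2+z_{13}^2z_{24}^2+z_{14}^2z_{23}^2\right)\,,\qquad
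\Phi_1=\frac13\sum_{i<j}z_{ij}^4-\frac4{35}\Phi_0\,.
\end{equation}
The components of any $\Psi\in V_{4,4}$ along $\Phi_0$ and $\Phi_1$ are $\Psi(1,1)-\frac{128}{105}\Psi(1)$ and $\Psi(1)$. If $\HH_2$ is the coefficient of $u^2$ in (\ref{eq:main}), then
\begin{gather}
(\HH_2\Phi_0)(1)=-\frac1{12}-\frac{105\pi^2}{1024}\,,\qquad
(\HH_2\Phi_0)(1,1)=\frac{172}{315}-\frac{41\pi^2}{256}\,,\nonumber\\
(\HH_2\Phi_1)(1)=-\frac{5563}{567}-\frac{\pi^2}8\,.
\end{gather}
The two anomalous dimensions are therefore
\begin{equation}
u^2\left(\frac{68}{105}-\frac{9\pi^2}{256}\right)\qquad\text{and}\qquad
u\left(1+\frac{3\,(\nu)_4}{(3\nu)_4}\right)-u^2\left(\frac{5563}{567}+\frac{\pi^2}8\right)\,.
\end{equation}

\end{document}
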